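\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fin}{Fin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

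\title{Groups acting on the \v{C}ech--Stone remainder of the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study groups of homeomorphisms of $\HH^*$, the \v{C}ech--Stone remainder of $[0,\infty)$. A finite one has at most two elements, and an involution has exactly one fixed point. Under the Continuum Hypothesis involutions exist, and a countable group acts faithfully on $\HH^*$ by order-preserving homeomorphisms if and only if it is torsion-free. The same construction conjugates the shift of $\cP(\NN)/\Fin$ to its inverse by an involution.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH=[0,\infty)$ and $\HH^*=\beta\HH\setminus\HH$. A homeomorphism of the continuum $\HH^*$ is \emph{trivial} if it is induced by a homeomorphism between two tails of $\HH$. The trivial homeomorphisms form a copy of the group of germs at $+\infty$ of increasing homeomorphisms of $\RR$. This group is left-orderable (see \cite{Mann}), and in particular torsion-free. The Open Coloring Axiom together with Martin's Axiom implies that $\HH^*$ has no other homeomorphisms (\cite[Theorem C]{V22}). Under the Continuum Hypothesis (CH) the group $\Homeo(\HH^*)$ is much larger, and we ask which groups it contains.

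Yu constructed the first nontrivial homeomorphism of $\HH^*$ from CH (see \cite[\S 9]{Hart}). Farah and Shelah obtained $2^{\mathfrak c}$ of them by proving that $C(\HH^*)$ is countably saturated (\cite{FS}). An old folklore question asked whether a homeomorphism can reverse the direction that $\HH^*$ inherits from $\HH$. Brian proved that, under CH, the shift of $\NN^*$ is conjugate to its inverse (\cite{Brian}), and from this Brian, Dow and Hart derived an order-reversing homeomorphism of $\HH^*$ (\cite{BDH}).

The back-and-forth arguments behind these last results give no control on the square of the map they produce. As far as we know, it was open whether $\HH^*$ can have any periodic homeomorphism other than the identity. The same goes for the question whether the group $\Homeo_+(\HH^*)$ of order-preserving homeomorphisms (see Lemma~\ref{lem:sign}) has to be left-orderable. We settle both, and determine under CH the finite subgroups of $\Homeo(\HH^*)$ and the countable subgroups of $\Homeo_+(\HH^*)$.

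\begin{theoremi}\label{thmi:H}
The group $\Homeo_+(\HH^*)$ is torsion-free and has index at most two in $\Homeo(\HH^*)$. Hence a finite group of homeomorphisms of $\HH^*$ has at most two elements. Every involution of $\HH^*$ has exactly one fixed point.

If CH holds, then $\HH^*$ has an involution, and every countable torsion-free group embeds in $\Homeo_+(\HH^*)$.
\end{theoremi}

Every countable group acts faithfully on $\NN^*$, so there the corresponding problem concerns the homeomorphisms that commute with the shift or invert it. The next result strengthens Brian's theorem, which is not used in its proof.

\begin{theoremi}\label{thmi:N}
The centralizer of the shift in $\Homeo(\NN^*)$ is torsion-free. If CH holds, then it contains a copy of every countable torsion-free group, and the shift is conjugate to its inverse by an involution.
\end{theoremi}

These statements resemble the Artin--Schreier theorem, and the proof treats $\cP(\NN)/\Fin$, with its shift, as one would treat an algebraically closed field. Finite automata take the place of polynomials, and their runs take the place of roots. Our main technical result, Theorem~\ref{thm:main}, extends a group action from a countable closed subalgebra to a larger one.

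Several ingredients have precedents. Lemma~\ref{lem:lift} is a version of the lifting lemma that drives \cite{Brian}, with a different hypothesis and proof. The forward and backward passes in Lemma~\ref{lem:solve} go back to Elgot and Mezei (\cite{EM}). Claim~\ref{cl:indep} is modelled on the uniqueness property of independent systems in stable theories (\cite[Chapter XII]{Shelah}, \cite{Hru}). To reach $\HH^*$ we glue automorphisms along an $\omega_1$-chain of subalgebras of finer and finer mesh, a technique used for remainders of manifolds in \cite{V17}.

Section~\ref{sec:prel} develops the theory of closed subalgebras. Section~\ref{sec:obs} proves the parts of the two theorems that hold in ZFC, and Section~\ref{sec:main} constructs the actions. We end by describing the groups that our results leave out.

\section{Preliminaries and notation}\label{sec:prel}

A \emph{system} is a nontrivial Boolean algebra $A$ together with a homeomorphism $T$ of its Stone space $X_A$. Subsystems and homomorphisms are required to respect $T$ and $T^{-1}$. A \emph{word} of $A$ is a continuous function $w$ from $X_A$ to a finite set, and $w^+=w\circ T$. We identify the elements of $A$ with the $\{0,1\}$-valued words. A formula about words, such as $r\in P$ for a set-valued word $P$, is meant to hold at every point. Such formulas are preserved by homomorphisms and reflected by embeddings.

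We write $\BB$ for $\cP(\NN)/\Fin$ with the shift induced by $n\mapsto n+1$. Its words are sequences modulo finite changes, and a formula holds in $\BB$ when it holds at all large $n$. Throughout, $\cU$ is a free ultrafilter on $\NN$, and $A$ is identified with its diagonal copy in the ultrapower $A^\cU$.

\begin{definition}
A system $A$ is \emph{connected} if every $\{0,1\}$-valued word $u$ with $u\leq u^+$ is constant.

An \emph{automaton} over $A$ is a word $f$ with values in $Q^Q$, where $Q$ is a finite nonempty set. A $Q$-valued word $r$ is a \emph{forward run} of $f$ if $r^+=f(r)$, and a \emph{backward run} if $r=f(r^+)$. A system is \emph{closed} if it is connected and every automaton over it has both a forward and a backward run in it.
\end{definition}

\begin{remark}\label{rem:basic}
Connectedness is chain transitivity: for each word $w$, the directed graph whose edges are the values of $(w,w^+)$ is strongly connected. It passes to subsystems. Both connectedness and closedness pass to ultrapowers and to unions of chains. Both survive replacing $T$ with $T^{-1}$, which exchanges the two kinds of runs, so we will often treat forward runs only.

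The system $\BB$ is closed, backward runs being given by K\"onig's Lemma. Every countable subset of a closed system lies in a countable closed subsystem.

In a connected system, two forward runs of $f$ either coincide or differ at every point, because the set where they agree is forward invariant. So there are at most $|Q|$ of them.
\end{remark}

Let $A\subseteq B$ be systems and let $b$ be a $Q$-valued word of $B$. A \emph{constraint} for $b$ is a word $E$ of $A$, whose values are subsets of $Q\times Q$, such that $(b,b^+)\in E$. Any word $c$ with $(c,c^+)\in E$ is a \emph{solution} of $E$.

When $B$ is countable we use the following notation. Enumerate $A$ as $\{a_i\}_{i\in\NN}$. Fix words $b_j$ of $B$, with range $Q_j$, such that $b_j$ is a function of $b_{j+1}$, $a_j$ is a function of $b_j$, and every word of $B$ is a function of some $b_j$. If $w$ is a function of $b_j$, we write $w(q)$ for its value at $q\in Q_j$. For $x\in X_A$, let $E^0_j(x)$ be the set of those values $(q,q')$ of $(b_j,b_j^+)$ for which $a_i(q)=a_i(x)$ whenever $i\leq j$. This is a constraint for $b_j$.

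\begin{lemma}\label{lem:solve}
Let $A\subseteq B$, with $A$ closed and $B$ connected. Then:
\begin{enumerate}[label=(\arabic*)]
\item every constraint for a word of $B$ has a solution in $A$;
\item every run in $B$ of an automaton over $A$ belongs to $A$;
\item if $B$ is countable, there is a homomorphism $B\to A^\cU$ which is the identity on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E$ be a constraint for $b$. As $A$ is closed, it has a set-valued word $P$ such that $P^+=E[P]$ where $E[P]\neq\emptyset$, and $P^+=Q$ elsewhere. The set where $b\in P$ is forward invariant. If the second case occurred somewhere, this set would be nonempty, hence all of $X_B$, and then the second case would occur nowhere. So $P^+=E[P]\neq\emptyset$.

Order $Q$ linearly. Consider the automaton that sends each $q'\in P^+$ to its least $E$-predecessor in $P$, and every other $q'$ to $\min P$. A backward run $c$ satisfies $c\in P$. Hence $c^+\in P^+$ and $(c,c^+)\in E$.

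(2) Let $R$ be the word whose value at a point is the set of values of the forward runs of $f$ in $A$. A forward run outside $A$ would have $\{(q,f(q))\mid q\notin R\}$ as a constraint, by Remark~\ref{rem:basic}. This constraint has no solution in $A$.

(3) Let $c_j$ solve $E_j^0$ in $A$, and send $w$ to the class of $(w(c_j))_j$. This is a Boolean homomorphism. For large $j$ we have $a_i(c_j)=a_i$ and $w^+(c_j)=w(c_j^+)=w(c_j)^+$.
\end{proof}

Let $\phi\colon B\to\BB$ be a homomorphism. An infinite $I\subseteq\NN$ \emph{converges} to $y\in X_B$ under $\phi$ if, for every word $w$ of $B$, we have $\phi(w)(n)=w(y)$ for all large $n\in I$. If $A\subseteq\BB$ is countable, each point of $X_A$ is the limit of some infinite set under the inclusion.

\begin{lemma}\label{lem:lift}
Let $A\subseteq\BB$ be countable and closed, and let $B\supseteq A$ be any countable connected system. For $k\in\NN$, let $y_k\in X_B$ and let $I_k$ converge to the image of $y_k$ in $X_A$. Then there is a homomorphism $\phi\colon B\to\BB$, equal to the identity on $A$, under which an infinite subset of each $I_k$ converges to $y_k$.
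\end{lemma}

\begin{proof}
A bar will denote the map $Q_{j+1}\to Q_j$. We define constraints $E_j\subseteq E_j^0$ for $b_j$ and set-valued words $C_j$ of $A$, starting with $E_0=E_0^0$.

Given $E_j$, only finitely many words $P$ of $A$ satisfy
\begin{equation}\label{eq:runs}
P^+=E_j[P]\qquad\text{or}\qquad P=E_j^{-1}[P^+],
\end{equation}
since these are runs of two automata. By connectedness of $B$, each of them contains $b_j$ everywhere or nowhere. Let $C_j$ be the intersection of those of the first kind and of the complements of those of the second kind. Then $b_j\in C_j$, and every $P$ as in \eqref{eq:runs} satisfies $C_j\subseteq P$ or $C_j\cap P=\emptyset$. Put
\[
E_{j+1}=\{(q,q')\in E_{j+1}^0\mid(\bar q,\bar q')\in E_j,\ \bar q\in C_j\}.
\]
By Lemma~\ref{lem:solve}, $E_{j+1}$ has a solution in $A$. Let $\ell_j$ be its projection to $Q_j$. Both $\ell_j$ and $\bar\ell_{j+1}$ solve $E_j$ and belong to $C_j$.

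Represent all these words by sequences. An \emph{$E_j$-path} is a function $\lambda$ on an interval of $\NN$ with $(\lambda(n),\lambda(n+1))\in E_j(n)$ throughout. Let $k(j)$ take each value infinitely often. We choose $t_0<n_0<t_1<n_1<\cdots$, each $t_j$ so large that, from $t_j$ on, $\ell_j$ is an $E_j$-path and the pairs in $E_j(n)$ satisfy the conditions defining $E_j^0$.

Given $t_j$, let $R(n)$ be the set of values at $n$ of the $E_j$-paths that start from $\ell_j(t_j)$ at time $t_j$. Let $S(n)$ be the set of values at $n$ of the $E_j$-paths on $[n,\infty)$ that eventually agree with $\bar\ell_{j+1}$. The words $R$ and $S$ satisfy \eqref{eq:runs}, so they belong to $A$ by Lemma~\ref{lem:solve}(2). Since $\ell_j\in C_j\cap R$ and $\bar\ell_{j+1}\in C_j\cap S$, we get $C_j\subseteq R\cap S$. Hence there is $n_j>t_j$ in $I_{k(j)}$ with
\[
b_j(y_{k(j)})\in C_j(y_{k(j)})=C_j(n_j)\subseteq R(n_j)\cap S(n_j).
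\]
For $t_{j+1}$ large enough we thus have an $E_j$-path $\lambda_j$ on $[t_j,t_{j+1}]$ with
\[
\lambda_j(t_j)=\ell_j(t_j),\qquad\lambda_j(n_j)=b_j(y_{k(j)}),\qquad\lambda_j(t_{j+1})=\bar\ell_{j+1}(t_{j+1}).
\]

Set $\phi(w)(n)=w(\lambda_j(n))$ for $t_j\leq n\leq t_{j+1}$. This makes sense for large $j$, and the two definitions at $t_{j+1}$ agree. The map $\phi$ is a Boolean homomorphism. As $E_j\subseteq E_j^0$, it fixes $A$ and commutes with the shift. Finally, $\{n_j\mid k(j)=k\}$ converges to $y_k$.
\end{proof}

The \emph{amalgam} of a family of extensions $B_i$ of $A$ is the system whose Stone space is the fibre product of the $X_{B_i}$ over $X_A$. It contains each $B_i$, and homomorphisms on the $B_i$ that agree on $A$ combine to a homomorphism on it.

\begin{corollary}\label{cor:amalg}
Let $A\subseteq\BB$ be countable and closed.
\begin{enumerate}[label=(\arabic*)]
\item Every countable connected extension of $A$ embeds in $\BB$ over $A$.
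\item The amalgam of countably many such extensions is connected.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take the $y_k$ dense in Lemma~\ref{lem:lift}.

For (2), it suffices to treat two extensions $B$ and $B'$. Let $(y_0,y_0')$ and $(y_1,y_1')$ be points of the fibre product. Apply Lemma~\ref{lem:lift} to $B$, and then to $B'$ with the infinite subsets just obtained. This gives a homomorphism from the amalgam to $\BB$ under which both points are limits of infinite sets. A word $u\leq u^+$ is mapped to a constant, so it has the same value at the two points.
\end{proof}

For $Z\subseteq B$, let $\cl_B(Z)$ be the smallest subsystem of $B$ that contains $Z$ and contains every run in $B$ of each of its automata. We call $B$ \emph{algebraic} over $Z$ if $\cl_B(Z)=B$. This relation is transitive, and $\cl_B(Z)$ is algebraic over $Z$. A homomorphism $\phi\colon B\to B'$ maps $\cl_B(Z)$ into $\cl_{B'}(\phi Z)$. If $B$ is connected, Lemma~\ref{lem:solve}(2) shows that $\cl_B(Z)$ lies in every closed subsystem of $B$ that contains $Z$.

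\begin{lemma}\label{lem:prime}
Every countable connected system $Z$ has a countable closed algebraic extension $\Omega$ such that every homomorphism from $Z$ to a closed system extends to $\Omega$.
\end{lemma}

We call such an $\Omega$ a \emph{prime closure} of $Z$.

\begin{proof}
It is enough to adjoin a forward run of one automaton $f$, keeping connectedness and the extension property. Backward runs are symmetric, and $\Omega$ is then obtained in $\omega$ steps.

Define $F(x,q)=(Tx,f(x)(q))$ on $X_Z\times Q$. This map is continuous and open. Call a clopen set $P$ \emph{invariant} if $F[P]\subseteq P$. By connectedness, a nonempty invariant $P$ projects onto $X_Z$, so it can be viewed as a word with nonempty sets as values. Let $\cF$ be a maximal family of nonempty invariant clopen sets closed under finite intersections, and let $K=\bigcap\cF$. An invariant clopen set that meets every member of $\cF$ belongs to $\cF$. This applies to $F[P]$ for $P\in\cF$, so $F[K]=K$ by compactness.

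Let $Z'$ be the system whose Stone space is the inverse limit of $(K,F)$. Since $K$ projects onto $X_Z$, the system $Z'$ contains $Z$. It is generated by $Z$ and a forward run of $f$.

To see that $Z'$ is connected, take a nonempty forward invariant clopen subset of $X_{Z'}$. After a shift, it is the preimage of $V\cap K$ for a clopen $V\subseteq X_Z\times Q$, and $F[V\cap K]\subseteq V$. By compactness $F[V\cap P]\subseteq V$ for some $P\in\cF$. Then $V\cap P$ is invariant and meets $K$, so it belongs to $\cF$. Hence $K\subseteq V$.

Now let $\phi\colon Z\to L$ with $L$ closed. For each $P\in\cF$ there is a forward run of $\phi(f)$ inside $\phi(P)$: redefine $f$ outside $P$ so that it takes values in $P^+$, and take any run of the image of this automaton. Since $\phi(f)$ has finitely many forward runs, one of them lies in $\phi(P)$ for all $P\in\cF$. Together with the dual of $\phi$, it gives a continuous map $X_L\to K$ that intertwines $T$ and $F$. As $T$ is invertible, this map lifts to the inverse limit.
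\end{proof}

\begin{lemma}\label{lem:endo}
Let $B$ be connected and algebraic over $Z$. Every endomorphism of $B$ that fixes $Z$ pointwise is an automorphism, and the group $\Aut(B/Z)$ of these maps is compact in the topology of pointwise convergence.
\end{lemma}

\begin{proof}
Call a word \emph{good} if it lies in a finite set of words that each of these endomorphisms permutes. The good words form a subsystem containing $Z$. Let $f$ be a good automaton, as witnessed by a set $D$. The set of pairs $(f',r)$, with $f'\in D$ and $r$ a forward run of $f'$, is finite. Each endomorphism maps it to itself injectively, because distinct runs of $f'$ differ at every point. So the forward runs of $f$ are good, and likewise the backward ones. Therefore all words are good, and both assertions follow.
\end{proof}

We now turn to the half-line. A \emph{grid} is a partition of $\HH$ into \emph{cells} $[t_n,t_{n+1})$, where $t_n$ increases to infinity. Let $\cI$ be the Boolean algebra of all sets that are unions of cells of some grid, modulo bounded sets. The unions of cells of a fixed grid $\cP$ form a subalgebra $\BB_\cP$, which we regard as a copy of the system $\BB$.

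Write $\cP\ll\cQ$ if, for every $m\geq1$, all but finitely many cells of $\cP$ are unions of a number of cells of $\cQ$ that is divisible by $m$. Any countable family of grids has a $\ll$-upper bound. Indeed, cut each $[n,n+1)$ at the endpoints of the first $n$ grids, and then split the $i$-th resulting cell into $i!$ pieces.

Let $\cP\ll\cQ$ and let $M\subseteq\BB_\cP$ be a subsystem. A word of $\BB_\cQ$ belongs to $M^\cQ$ if, for some $m$, there are words $u,v,u'$ of $M$, whose values are strings of length $m$, such that on the $n$-th cell of $\cP$ it reads
\begin{equation}\label{eq:pattern}
u(n)\,v(n)\,v(n)\cdots v(n)\,u'(n)
\end{equation}
for all large $n$. A \emph{symmetry} of a system is a Boolean automorphism that conjugates $T$ to $T$ or to $T^{-1}$. In the second case we call it \emph{reversing}.

\begin{lemma}\label{lem:subdiv}
If $M$ is countable and closed, then $M^\cQ$ is a countable closed subsystem of $\BB_\cQ$ containing $M$. Each symmetry of $M$ has a canonical extension to a symmetry of $M^\cQ$ of the same kind, and these extensions respect composition. If $\cQ\ll\cR$, then $M^\cR\subseteq(M^\cQ)^\cR$, and the two extensions agree on $M^\cR$.
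\end{lemma}

\begin{proof}
For fixed $m$ the triple $(u,v,u')$ is unique, and replacing $m$ with a multiple changes it by a letterwise rule. Boolean operations are letterwise too. After doubling $m$, the shift of $\BB_\cQ$ acts by a rule involving the triples at $n$ and $n+1$, and its inverse acts by the mirror image of that rule. So $M^\cQ$ is a subsystem.

It follows also that a nonreversing symmetry $g$ extends by $(u,v,u')\mapsto(gu,gv,gu')$, and that a reversing one extends by $(u,v,u')\mapsto(gu',gv,gu)$ with all three strings read backwards.

Let $f$ be an automaton over $M^\cQ$, written as in \eqref{eq:pattern}. The $|Q|!$-th power of any self-map of $Q$ is idempotent. So, after replacing $m$ with $|Q|!\,m$, the composite of the letters of $v(n)$ is idempotent. The composite of $f$ across the $n$-th cell is then that of $u(n)v(n)u'(n)$, and this is an automaton over $M$. Use one of its forward runs to prescribe the state at the beginning of each cell. The resulting run of $f$ is $m$-periodic in each cell, apart from the first $2m$ and the last $m$ places. Hence it belongs to $M^\cQ$. Backward runs are symmetric.

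Finally, the system $M^\cQ$ is generated by $M$, the set of first subcells, and the sets of subcells whose position in their cell is $i$ modulo $m$. A nonreversing extension fixes the generators of the last two kinds. A reversing one exchanges first with last subcells and $i$ with $-1-i$. The first subcells for $(\cP,\cR)$ form the intersection of those for $(\cP,\cQ)$ and for $(\cQ,\cR)$, and the same holds for last subcells. Positions modulo $m$ are eventually the same for $(\cP,\cR)$ and for $(\cQ,\cR)$. This proves the last assertion.
\end{proof}

\section{The obstruction}\label{sec:obs}

In this section we work in ZFC. Limits of closed subsets of $\beta\HH$ are taken in the Vietoris topology. A cluster point of a net of intervals tending to infinity is a subcontinuum of $\HH^*$. The converse is standard (compare \cite{Hart}), and we include the argument.

\begin{lemma}\label{lem:intervals}
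Every subcontinuum $L$ of $\HH^*$ is a limit of compact intervals of $\HH$.
\end{lemma}

\begin{proof}
Let $O_1,\dots,O_k$ be open sets that meet $L$ and whose union $O$ covers it. Let $V\subseteq O$ be a closed neighbourhood of $L$. Suppose that each component of $O\cap\HH$ misses some $O_i$. Grouping the components, we split $V\cap\HH$ into disjoint closed sets $W_i$ with $W_i\cap O_i=\emptyset$. Their closures in $\beta\HH$ are disjoint and cover $L$, so $L$ misses some $O_i$, a contradiction. Hence some interval contained in $O$ meets every $O_i$.
\end{proof}

For a continuous $\theta\colon\HH\to\RR$, let $e(\theta)$ be the map from $\HH^*$ to the circle induced by $e^{i\theta}$. Every continuous map from $\HH^*$ to the circle has this form, since it extends over a tail of $\HH$. A \emph{clock} is a continuous, nondecreasing and unbounded $\theta$. On an interval, a clock varies no more than its sum with another clock. So Lemma~\ref{lem:intervals} gives, for clocks $\theta,\theta'$ and a continuum $L\subseteq\HH^*$,
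\begin{equation}\label{eq:sum}
e(\theta+\theta')\text{ is constant on }L\ \Longrightarrow\ e(\theta)\text{ is constant on }L.
\end{equation}

\begin{lemma}\label{lem:sign}
For every $h\in\Homeo(\HH^*)$ there is a unique sign $\varepsilon(h)=\pm1$ with the following property: for every clock $\theta$ there is a clock $\theta'$ such that $e(\theta)\circ h=e(\varepsilon(h)\theta')$.
\end{lemma}

Thus $\varepsilon$ is a group homomorphism. Its kernel is what we call $\Homeo_+(\HH^*)$.

\begin{proof}
Fix a clock $\theta$ and write $g=e(\theta)\circ h=e(\psi)$. For $z\in\HH^*$ and $0<\eta<1$, there is a continuum $L\ni z$ with
\[
g[L]=\{g(z)e^{is}\mid0\leq s\leq\eta\}.
\]
For $e(\theta)$ in place of $g$, take a cluster point of intervals $[t,t']$ with $t\to z$ and $\theta(t')=\theta(t)+\eta$. The property then passes to $g$.

Suppose that $\psi$ both rises by $\eta$ and falls by $\eta$ arbitrarily far out. Then there are $s_n<m_n<t_n$, tending to infinity, such that
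\[
\psi(s_n)=\psi(t_n)=\psi(m_n)-\eta\leq\psi\leq\psi(m_n)\quad\text{on }[s_n,t_n].
\]
We may assume that $e^{i\psi(m_n)}\to c$. Let $z$ be a cluster point of $(m_n)$ and take $L$ as above. The set $\bigcup_n(s_n,t_n)$ is the trace of a neighbourhood of $z$, so an interval close enough to $L$ meets it. Such an interval contains no $s_n$ or $t_n$, since the values there are near $ce^{-i\eta}$. Hence it lies in a single $(s_n,t_n)$, where $e^{i\psi}$ stays away from $ce^{i\eta}\in g[L]$. This contradicts Lemma~\ref{lem:intervals}.

So, for some sign $\varepsilon$, the falls of $\varepsilon\psi$ beyond $t$ tend to $0$ as $t\to\infty$. Since $g$ is onto, $\psi$ has no finite limit, and therefore $\varepsilon\psi\to+\infty$. The clock $\theta'(t)=\max_{s\leq t}\varepsilon\psi(s)$ satisfies $\theta'-\varepsilon\psi\to0$, so $g=e(\varepsilon\theta')$. The sign is unique because a sum of two clocks is unbounded.

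It remains to compare the signs $\varepsilon_1,\varepsilon_2$ of two clocks $\theta_1,\theta_2$. Choose disjoint intervals tending to infinity on which $\theta_1$ and $\theta_2$, alternately, increase by $1$. Let $\theta_3$ be a clock that differs from the relevant one by a constant on each of these intervals, and let $\varepsilon_3$ be its sign. For $j=1,2$ there is a continuum $L$ on which $e(\theta_j-\theta_3)$ is constant and $e(\theta_j)$ is not. If $\varepsilon_j\neq\varepsilon_3$, then $h^{-1}[L]$ violates \eqref{eq:sum} for $\theta_j'$ and $\theta_3'$. Hence $\varepsilon_1=\varepsilon_3=\varepsilon_2$.
\end{proof}

We will use Smith's theorem in the following form (\cite[Chapter III, \S7]{Bredon}). If $p$ is prime and $\ZZ/p$ acts on a compact Hausdorff space with the mod $p$ \v{C}ech cohomology of a point, then the fixed set has the mod $p$ cohomology of a point. In particular it is nonempty and connected.

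This applies to $\HH^*$. Indeed, $\beta[n,\infty)$ is connected and has covering dimension one. A principal $\ZZ/p$-bundle over it has a section over $[n,\infty)$, which extends because the total space is compact. So $\beta[n,\infty)$ is acyclic mod $p$, and by continuity of \v{C}ech cohomology so is $\HH^*=\bigcap_n\beta[n,\infty)$.

\begin{proposition}\label{prop:obsH}
The group $\Homeo_+(\HH^*)$ is torsion-free, and every involution of $\HH^*$ has exactly one fixed point.
\end{proposition}

\begin{proof}
Suppose that $h\in\Homeo_+(\HH^*)$ has prime order $p$, and let $x$ be a fixed point. Choose a nonempty open $O\subseteq\HH^*$ with $O\cap h[O]=\emptyset$. There is a clock $\theta$ with $e(\theta)=1$ outside $O$: let it increase by $2\pi$ on each member of a discrete sequence of intervals whose union has its remainder in $O$, and be constant in between. Write $e(\theta)\circ h^j=e(\theta_j)$ with clocks $\theta_j$, for $0\leq j<p$.

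The set $C$ where all the $e(\theta_j)$ have nonnegative real part is closed, invariant and proper, and it contains $x$. Let $K$ be the component of $x$ in $C$. It is invariant, and it meets the boundary of $C$ because $\HH^*$ is a continuum. Consider
\[
\Theta=(\arg e(\theta_j))_{j<p}\colon K\to[-\pi/2,\pi/2]^p.
\]
On an interval close to $K$ all the functions $\arg e^{i\theta_j}$ are nondecreasing. Hence $\Theta[K]$ is a chain in the coordinatewise order. For $z\in K$, the vector $\Theta(hz)$ is a cyclic permutation of $\Theta(z)$ and is comparable with it, so the two are equal. As $z$ and $hz$ are not both in $O$, we get $\Theta=0$ on $K$. Then $K$ lies in the interior of $C$, a contradiction.

Now let $h$ be an involution, so that $\varepsilon(h)=-1$. Its fixed set $L$ is a continuum. For each clock $\theta$ we have $e(\theta)=e(-\theta')$ on $L$, and so $e(\theta)$ is constant on $L$ by \eqref{eq:sum}. Every smooth function $\HH\to[0,1]$ is a difference of two clocks, and such functions separate the points of $\HH^*$. Therefore $L$ is a point.
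\end{proof}

\begin{proposition}\label{prop:obsN}
The centralizer of the shift in $\Homeo(\NN^*)$ is torsion-free.
\end{proposition}

\begin{proof}
Let $\tau$ commute with the shift and have prime order $p$. Choose a nonempty clopen $U$ whose translates $\tau^jU$, for $j\in\ZZ/p$, are disjoint. Consider the automaton on $\ZZ/p$ which is the constant map $j$ on $\tau^jU$ and the identity elsewhere. It has exactly one forward run $\ell$, since any two agree on $TU$. By uniqueness, $\ell\circ\tau=\ell+1$.

The word $d=\ell^+-\ell$ is therefore $\tau$-invariant. Choose a $\ZZ/p$-valued word $r$ with $r^+-r=d\cdot1_{\{\ell=0\}}$, and let $s=\sum_jr\circ\tau^j$. Then $s^+-s=d$, so $\ell-s$ is constant. This makes $\ell$ invariant under $\tau$, a contradiction.
\end{proof}

\section{The construction}\label{sec:main}

Call an action of a group $G$ on a system \emph{admissible} if either $G$ is countable, torsion-free and commutes with $T$, or $G=\ZZ/2$ and its generator is a reversing symmetry. The remaining parts of Theorems~\ref{thmi:H} and~\ref{thmi:N} come from iterating the following ZFC result.

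\begin{theorem}\label{thm:main}
Let $M\subseteq\BB$ be a countable closed subsystem with an admissible action of $G$, and let $U\in\BB$. Then the action extends to a faithful admissible action on a countable closed subsystem of $\BB$ containing $M$ and $U$.
\end{theorem}

\begin{proof}
Fix a countable closed $N\subseteq\BB$ that contains $U$ and properly contains $M$. Let $p\colon X_N\to X_M$ be the dual surjection. By Corollary~\ref{cor:amalg}(1), applied to $N$, it suffices to extend the action to some abstract countable closed system containing $N$.

\medskip
\noindent\emph{Case 1: $G$ is torsion-free.} Define a system $Z$ by
\[
X_Z=\{(x,(y_g)_{g\in G})\in X_M\times X_N^G\mid p(y_g)=g^{-1}x\text{ for all }g\}.
\]
It is an amalgam over $M$ of copies $N_g$ of $N$, so it is connected. We identify $N$ with $N_1$. The formula $h(x,(y_g))=(hx,(y_{h^{-1}g}))$ extends the action to $Z$, and $hN_g=N_{hg}$. This action is faithful because $p$ is not injective.

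Let $\Omega$ be a prime closure of $Z$. For finite $S\subseteq G$, let $Z_S$ be generated by $M$ and the $N_g$ with $g\in S$, and put $M_S=\cl_\Omega(Z_S)$. These systems are closed, their union is $\Omega$, and $M_{\{g\}}=N_g$.

\begin{claim}\label{cl:indep}
Let $|S|\geq2$, and let $\alpha$ be an automorphism of $M_S$ which is the identity on $M_{S'}$ for all $S'\subsetneq S$. Then $\alpha$ extends to an automorphism of $\Omega$ which is the identity on $M_{S'}$ whenever $S\not\subseteq S'$.
\end{claim}

\begin{proof}
For $g\notin S$, Lemma~\ref{lem:solve}(3) gives a homomorphism $N_g\to M^\cU$ over $M$. These maps and the identity of $Z_S$ combine to a homomorphism $Z\to M_S^\cU$. Extend it to $t\colon\Omega\to M_S^\cU$. Since $M_{S\cap S'}^\cU$ and $M_S$ are closed subsystems of $M_S^\cU$, we have
\[
t[M_{S'}]\subseteq M_{S\cap S'}^\cU\quad\text{for all }S',\qquad t[M_S]\subseteq M_S.
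\]
By Lemma~\ref{lem:endo}, the restriction $\beta$ of $t$ to $M_S$ is an automorphism. It fixes $Z_S$, so it preserves each $M_{S\cap S'}$. Replacing $t$ with $(\beta^{-1})^\cU\circ t$, we may assume that $t$ is the identity on $M_S$.

Let $B$ be the subsystem of the product algebra $\Omega\times\Omega$ generated by the pairs
\[
(w,\alpha w)\quad(w\in M_S),\qquad(w,w)\quad(w\in M_{S'},\ S\not\subseteq S').
\]
Every $(v,v')\in B$ satisfies $\alpha^\cU(t(v))=t(v')$, since the generators do. In particular $B$ contains neither $(0,1)$ nor $(1,0)$. As $\Omega$ is connected, so is $B$. Moreover $B$ contains the diagonal copy of $Z$. It is algebraic over that copy, because $\alpha$ fixes $Z_S$.

Let $\Omega'$ be a prime closure of $B$. The two projections extend to homomorphisms $\pi_1,\pi_2\colon\Omega'\to\Omega$, and the diagonal map $Z\to B$ extends to $j\colon\Omega\to\Omega'$. Both $\Omega$ and $\Omega'$ are algebraic over $Z$. By Lemma~\ref{lem:endo}, $\pi_ij$ and $j\pi_i$ are automorphisms, so $\pi_1$ and $\pi_2$ are isomorphisms. The map $\pi_2\pi_1^{-1}$ is as required.
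\end{proof}

Let $\Omega_k$ be generated by the $M_S$ with $|S|\leq k$. We extend the action to $\Omega_k$ by induction, in such a way that each $g$ remains the restriction of some automorphism of $\Omega$. For $\Omega_1=Z$ this condition holds: $g$ and $g^{-1}$ extend to endomorphisms of $\Omega$, whose composites are bijective by Lemma~\ref{lem:endo}.

Let $k\geq2$, and for each $g$ fix an automorphism $a_g$ of $\Omega$ that extends its action on $\Omega_{k-1}$. It maps $M_S$ onto $M_{gS}$. The stabilizer of a nonempty finite subset of $G$ is finite, and hence trivial. So, after choosing orbit representatives, each $S$ of size $k$ is written uniquely as $hS_0$ with $S_0$ a representative. Define
\[
g_S=a_{gh}a_h^{-1}\restriction M_S\colon M_S\to M_{gS}.
\]
Then $g'_{gS}\circ g_S=(g'g)_S$. We only have to check that, for fixed $g$, the maps $g_S$ and the action of $g$ on $\Omega_{k-1}$ come from a single automorphism of $\Omega$.

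The map $a_g^{-1}a_{gh}a_h^{-1}$ is the identity on $\Omega_{k-1}$. So Claim~\ref{cl:indep} extends $a_g^{-1}g_S$ to some $\gamma_S\in\Aut(\Omega/Z)$ that fixes $\Omega_{k-1}$ and all the other $M_{S'}$ with $|S'|=k$. Enumerate the sets $S$ of size $k$. By Lemma~\ref{lem:endo}, the partial products of the $\gamma_S$ have a cluster point $\gamma$. Then $a_g\gamma$ extends every $g_S$ and agrees with $g$ on $\Omega_{k-1}$. This completes the induction, and gives an action on $\Omega=\bigcup_k\Omega_k$.

\medskip
\noindent\emph{Case 2: $G=\ZZ/2$.} The action is given by a homeomorphism $R$ of $X_M$ with $R^2=1$ and $RT=T^{-1}R$. Faithfulness is automatic, because a closed system has a word that counts modulo $3$, and so $T\neq T^{-1}$.

\begin{claim}
One of $R$ and $TR$ has a fixed point.
\end{claim}

\begin{proof}
If $R$ has none, there is a $\ZZ/2$-valued word $u$ with $u\circ R=u+1$. Choose $r$ with $r^+=r+u$, and let $s=r+r\circ TR$. Then $s$ is $TR$-invariant, and
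\[
s^++s=(r\circ T+r)+(r\circ R+r\circ TR)=u+u\circ R=1.
\]
If $TR$ has no fixed point either, the same argument gives a $T^2R$-invariant word $\tilde s$ with $\tilde s^+=\tilde s+1$. Such a word is $R$-invariant. By connectedness $s+\tilde s$ is constant, so $s$ is invariant under both $R$ and $TR$. This contradicts $s^+\neq s$.
\end{proof}

Extending $R$ is equivalent to extending $TR$, so we may assume that $R$ fixes a point $x_0$. Let
\[
X_Z=\{(y,y')\in X_N\times X_N\mid p(y)=Rp(y')\},
\]
with the homeomorphism $T\times T^{-1}$. This is an amalgam over $M$, so $Z$ is connected. It contains $N$ through the first coordinate. The flip of coordinates is a reversing involution that extends $R$, and we call it $R$ again. It fixes $z_0=(y_0,y_0)$ for any $y_0$ above $x_0$.

Choose words $w_j$ of $Z$ such that $R$ permutes the fibres of each $w_j$, and every word of $Z$ is a function of $w_j$ for all large $j$. Then $R$ acts on the strongly connected graph of values of $(w_j,w_j^+)$, reversing its edges and fixing the vertex $w_j(z_0)$. Take a closed walk $c_j(0),\dots,c_j(m_j)$ that starts at this vertex and visits every vertex, with $m_j\geq1$. Extend it to a $2m_j$-periodic walk on $\ZZ$ by setting $c_j(-n)=Rc_j(n)$.

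In the ultrapower $\cP(\ZZ)^\cU$, with the shift, let $W$ consist of the classes of those sequences $(V_j)$ for which there is $k$ such that each $V_j$ has period $2km_j$. The system $W$ is connected, since a monotone periodic sequence is constant. It is closed, since an automaton of period $d$ has runs of both kinds with period $|Q|!\,d$. The map $n\mapsto-n$ induces a reversing involution of $W$.

An element $V$ of $Z$ is a set of values of $w_j$ for all large $j$. The map $V\mapsto(c_j^{-1}[V])_j$ embeds $Z$ in $W$ and carries $R$ to this involution. A countable closed subsystem of $W$ that contains $Z$ and is invariant under the involution completes the proof.
\end{proof}

The periodic sets form a closed subsystem $M_0$ of $\BB$. It carries the trivial action of any group, as well as the reversing involution $i+m\ZZ\mapsto-i+m\ZZ$. Under CH we can start from $M_0$ and apply Theorem~\ref{thm:main} $\omega_1$ times, taking unions at limit stages, so as to exhaust $\BB$. With Proposition~\ref{prop:obsN}, this proves Theorem~\ref{thmi:N}.

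Theorem~\ref{thmi:H} follows from Lemma~\ref{lem:sign}, Proposition~\ref{prop:obsH} and the next corollary.

\begin{corollary}\label{cor:H}
Assume CH. Then $\HH^*$ has an involution, and every countable torsion-free group embeds in $\Homeo_+(\HH^*)$.
\end{corollary}

\begin{proof}
Let $G$ be $\ZZ/2$ or a countable torsion-free group, and enumerate $\cI$ as $\{U_\delta\mid0<\delta<\omega_1\}$. We construct a $\ll$-increasing sequence of grids $\cP_\alpha$ and countable closed systems $M_\alpha\subseteq\BB_{\cP_\alpha}$, with admissible actions of $G$. We require that, for $\alpha<\beta$, the system $M_\beta$ contains $M_\alpha^{\cP_\beta}$ and its action extends the one given by Lemma~\ref{lem:subdiv}.

Start with the grid of unit intervals and with $M_0$ as above. At stage $\delta>0$, choose $\cP_\delta$ above all the earlier grids and with $U_\delta\in\BB_{\cP_\delta}$. For $\alpha<\beta<\delta$, Lemma~\ref{lem:subdiv} gives equivariant inclusions
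\[
M_\alpha^{\cP_\delta}\subseteq(M_\alpha^{\cP_\beta})^{\cP_\delta}\subseteq M_\beta^{\cP_\delta}.
\]
So $\bigcup_{\alpha<\delta}M_\alpha^{\cP_\delta}$ is a countable closed system with an admissible action. Theorem~\ref{thm:main} extends it to a system $M_\delta$ containing $U_\delta$. In the end $G$ acts faithfully on $\cI=\bigcup_\alpha M_\alpha$.

For $U\in\cI$, let $U^*$ be the trace on $\HH^*$ of the closure of $U$ in $\beta\HH$. Distinct elements of $\cI$ have distinct traces. If $U,V\in M_\alpha$, then $U^*$ meets $V^*$ exactly when $U$ meets $V\cup TV\cup T^{-1}V$ in $M_\alpha$. Hence $G$ preserves this relation.

Send an ultrafilter $\xi$ on $\cI$ to the unique point of $\bigcap_{U\in\xi}U^*$. This is a continuous surjection from the Stone space of $\cI$ onto $\HH^*$, and it maps the clopen set given by $U$ onto $U^*$. It identifies $\xi$ and $\xi'$ exactly when $U^*\cap V^*\neq\emptyset$ for all $U\in\xi$ and $V\in\xi'$. The action therefore descends to $\HH^*$, with $g[U^*]=(gU)^*$, and it remains faithful.

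Suppose that $G$ is torsion-free, and let $\theta(t)=2\pi t/3$. Each $g\in G$ preserves the three sets $(\bigcup_n[3n+i,3n+i+1))^*$. On each of them $e(\theta)$ takes values in an arc of length $2\pi/3$. So $e(\theta)\circ g=e(\psi)$ with $\psi-\theta$ bounded, and $\varepsilon(g)=1$.
\end{proof}

Combining Corollary~\ref{cor:H} with \cite[Theorem C]{V22} gives an independence result. If $G$ is $\ZZ/2$, or a countable torsion-free group that is not left-orderable, then ZFC does not decide whether $G$ acts faithfully on $\HH^*$. By \cite{Witte}, this applies to every torsion-free subgroup of finite index in $\mathrm{SL}_3(\ZZ)$. In contrast, a countable left-orderable group always acts faithfully, as one sees by repeating a faithful action on $[0,1]$ in each $[n,n+1]$.

We have not treated uncountable groups, and we have not determined which countably infinite groups containing an involution act faithfully on $\HH^*$. By Theorem~\ref{thmi:H}, such a group has a torsion-free subgroup of index two, and the centralizer of each of its involutions fixes a point. Case 1 above does not apply to it, since an involution stabilizes nonempty finite subsets of the group.

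\end{document}
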